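\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\reg}{{\rm reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Projectivity and elliptic homotopy type]{Compact K\"ahler manifolds
with elliptic homotopy type are projective}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Simply connected compact K\"ahler manifolds with elliptic homotopy type are
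shown to be projective in every dimension, and their holomorphic 2--forms are
shown to come from varieties of general type. In the nilpotent case the
Albanese map is projective. These results follow from a dichotomy for
holomorphic 2--forms on arbitrary compact K\"ahler manifolds, whose proof uses
the recent theorem on the existence of good minimal models.
\end{abstract}

\maketitle

\section{Introduction}

A simply connected closed manifold $X$ has {\em elliptic homotopy type} if
$\sum_i \dim \pi_i(X)\otimes\bQ$ is finite. Homogeneous manifolds are the
basic examples. Borel and Remmert proved that a compact homogeneous K\"ahler
manifold is the product of a torus and a rational projective manifold
\cite{BR}. Guided by this theorem, Amor\'os and Biswas asked whether a
1--connected compact K\"ahler manifold with elliptic homotopy type can fail to
be rationally connected \cite{AB}. The following is known about such
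manifolds.
\begin{itemize}
\item In dimension at most three, $h^{p,q}=0$ for $p\neq q$ \cite{AB}. They
are therefore projective by Kodaira's criterion.
\item In dimension four, Su and Yang list seven possible Hodge diamonds, one
of which has $h^{2,0}=1$ \cite{SY}.
\item In every dimension, the geometric genus vanishes \cite{SY}.
\end{itemize}

Our aim is to extend the algebraicity statement of Borel and Remmert to
elliptic homotopy types of any dimension.

\begin{thm}\label{t:main}
Let $X$ be a 1--connected compact K\"ahler manifold with elliptic homotopy
type. Then $X$ is projective. Moreover, every nonzero holomorphic 2--form on
$X$ is the pullback, by a dominant meromorphic map, of a holomorphic 2--form
on a projective manifold of general type.
\end{thm}

Thus every non--projective 1--connected compact K\"ahler manifold lies on the
hyperbolic side of the elliptic--hyperbolic dichotomy. In particular, the
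K\"ahler homotopy types with no projective representative, discovered by
Voisin \cite{Vo}, have no elliptic counterpart. The second assertion has the
following consequence, which applies to all manifolds that are special in the
sense of Campana \cite{Ca1}.

\begin{cor}
If $X$ is as in Theorem \ref{t:main} and dominates no positive dimensional
variety of general type, then $h^{2,0}(X)=0$.
\end{cor}

Theorem \ref{t:main} is deduced from a result on arbitrary compact K\"ahler
manifolds. Recall that a $(1,1)$--class is {\em pseudoeffective} if it contains
a closed positive current.

\begin{thm}\label{t:forms}
Let $\sigma\neq0$ be a holomorphic 2--form on a compact K\"ahler manifold $M$,
and let $\sigma^m$ be its last nonzero power. At least one of the following
holds:
\begin{enumerate}
\item $[\sigma]^m\cup u=0$ for some nonzero pseudoeffective class
$u\in H^{1,1}(M)$;
\item $\sigma$ is the pullback, by a dominant meromorphic map, of a
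holomorphic 2--form on a projective manifold of general type.
\end{enumerate}
\end{thm}

The first alternative is a relation in the cohomology algebra, and ellipticity
forbids it. Indeed, the algebra is then a complete intersection, and this
makes it a free module over the algebra of holomorphic forms. To prove Theorem
\ref{t:forms}, we try to push $\sigma$ down along the Iitaka fibration. Each
obstruction to doing so produces a closed semipositive $(1,1)$--form
annihilated by $\sigma^m$.

The method also covers the nilpotent manifolds considered at the end of the
introduction of \cite{AB}. The torus of Borel and Remmert reappears as the
Albanese torus.

\begin{thm}\label{t:nilp}
Let $X$ be a nilpotent compact K\"ahler manifold with elliptic homotopy type
or, more generally, a compact K\"ahler manifold whose rational cohomology
algebra is a complete intersection (Definition \ref{d:ci}). Then the Albanese
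map $X\to\Alb(X)$ is surjective and projective. The manifold $X$ is projective
if and only if $\Alb(X)$ is.
\end{thm}

Two limits of this work should be stated. First, we do not decide rational
connectedness. Already for surfaces this is Hirzebruch's problem on simply
connected fake quadrics; see \cite{FQ} for a fake quadric with finite
fundamental group. Second, the three theorems use the existence of good
minimal models for compact K\"ahler manifolds (Theorem \ref{t:gmm}). We quote
this result from preprints of 2026 which, to our knowledge, have not yet been
refereed.

All manifolds are connected. A holomorphic form on a compact K\"ahler manifold
is identified with its cohomology class.

\section{The cohomology algebra of an elliptic K\"ahler homotopy type}

For a finite dimensional, positively graded vector space $V$ over a field of
characteristic zero, let $\Lambda V=S^*V^{\rm even}\otimes\wedge^*V^{\rm odd}$.
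The Poincar\'e series of a graded vector space $H$ is denoted by $P_H$.

\begin{defn}\label{d:ci}
A finite dimensional graded algebra is a {\em complete intersection} if it is
isomorphic to $\Lambda V/(f_1,\ldots,f_k)$, where the $f_i$ are homogeneous of
positive even degree and $k=\dim V^{\rm even}$.
\end{defn}

\begin{lem}\label{l:series}
Suppose that $H=\Lambda V/(f_1,\ldots,f_k)$ is finite dimensional, with $f_i$
homogeneous of positive even degree $d_i$. Then $k\ge\dim V^{\rm even}$. If
equality holds, then $P_H=P_{\Lambda V}\prod_i(1-t^{d_i})$.
\end{lem}

\begin{proof}
The images of the $f_i$ in $S^*V^{\rm even}$ generate an ideal of finite
codimension, so the inequality is Krull's theorem. In the case of equality
these images form a regular sequence. The powers of the ideal $(V^{\rm odd})$
give a finite filtration of $\Lambda V$ whose quotients are free
$S^*V^{\rm even}$--modules. Hence the $f_i$ form a regular sequence in
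$\Lambda V$, and the formula follows.
\end{proof}

We recall the structure of formal spaces with finite dimensional rational
homotopy.

\begin{thm}[F\'elix--Halperin, \cite{FH}]\label{t:fh}
If a 1--connected formal space has finite dimensional total rational homotopy,
then its rational cohomology algebra is the quotient of an algebra $\Lambda V$
by a regular sequence.
\end{thm}

\begin{cor}\label{c:ci}
The rational cohomology algebra $H$ of a nilpotent compact K\"ahler manifold
with elliptic homotopy type is a complete intersection.
\end{cor}

\begin{proof}
By formality \cite{DGMS}, the bigraded model \cite{HS} of $H$ is the minimal
model of the manifold, so it is finitely generated. Multiplying all degrees in
$H$ by three changes neither the parities nor the number of generators of this
model. We may therefore assume that $H^1=0$ and apply Theorem \ref{t:fh}. The
members of a regular sequence have even degree, because odd elements have
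square zero. Their number is $\dim V^{\rm even}$, because $P_H$ has neither a
zero nor a pole at $t=1$.
\end{proof}

In the rest of this section, $X$ is a compact K\"ahler manifold such that
$H=H^*(X;\bQ)$ is a complete intersection. We set
$$B\,=\,H/(H^1\cdot H)\,.$$
This algebra inherits a Hodge decomposition $B_\bC=\bigoplus B^{p,q}$. The
splitting of generators in the next proof follows the one used by Su and Yang
for the minimal model \cite[Theorem 1.3]{SY}.

\begin{lem}\label{l:free}
The algebra $H$ is a free module over $\wedge^*H^1$, and $B_\bC$ is a free
module over $A=\bigoplus_pB^{p,0}$. In particular, multiplication by any
nonzero $\alpha\in B^{p,0}$ is injective on $B^{1,1}\oplus B^{0,2}$.
\end{lem}

\begin{proof}
Setting the generators of degree one equal to zero presents $B$ as a complete
intersection. By Lemma \ref{l:series}, $P_H=(1+t)^{b_1(X)}P_B$. Lifting a
basis of $B$ gives a surjection $\wedge^*H^1\otimes B\to H$, which is
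therefore an isomorphism.

Write $B_\bC=\Lambda V/(f_1,\ldots,f_k)$ with $k=\dim V^{\rm even}$. A relation
with a nonzero linear term can be removed together with an even generator, so
we may take the presentation to be minimal. Minimal presentations are unique up
to isomorphism. Hence we may choose all generators and relations to have pure
Hodge type.

Let $V=V'\oplus V''$, where $V'$ is spanned by the generators of types $(p,0)$
and $V''$ by the others. Let $f_1,\ldots,f_r$ be the relations of types
$(p,0)$. Then
$$
A=\Lambda V'/(f_1,\ldots,f_r)\, ,\qquad
B_\bC/A^+B_\bC=\Lambda V''/(f''_{r+1},\ldots,f''_k)\, ,
$$
where $f''_i$ is the reduction of $f_i$ modulo $V'$. Both algebras are finite
dimensional, so $r\ge\dim (V')^{\rm even}$ and $k-r\ge\dim (V'')^{\rm even}$.
Both inequalities must be equalities. Lemma \ref{l:series} gives
$P_B=P_A\cdot P_{B_\bC/A^+B_\bC}$, and freeness follows as before.

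Finally, since $B^1=0$, a basis of $B^{1,1}\oplus B^{0,2}$ remains independent
in $B_\bC/A^+B_\bC$. It is thus part of an $A$--basis of $B_\bC$.
\end{proof}

\begin{prop}\label{p:fiber}
The Albanese map $a:X\to\Alb(X)$ is surjective. Let $F$ be a connected
component of a smooth fiber of $a$.
\begin{enumerate}
\item Restriction to $F$ identifies $B$ with a subalgebra of $H^*(F;\bQ)$.
\item If $\alpha\in B^{p,0}$ is nonzero and $u\in H^{1,1}(F)$ is nonzero and
pseudoeffective, then $\alpha u\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l:free} the map $a^*$ is injective, so $a$ is surjective. Let
$j:F\to X$ be the inclusion and $\varepsilon=j_*1\neq0$. As $j^*H^1=0$, the
image of $j_*$ is annihilated by $H^1$. By freeness, $\varepsilon$ generates
the top exterior power of $H^1$. Again by freeness, the annihilator of
$\varepsilon$ is $H^1\cdot H$ and the annihilator of $H^1$ is
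$\varepsilon H$. Since $j_*j^*$ is multiplication by $\varepsilon$, we get (1).

For (2), the class $j_*u$ is nonzero, because it has positive degree with
respect to a K\"ahler class. It is annihilated by $H^1$, so
$j_*u=\varepsilon b$ with $0\neq b\in B^{1,1}$. Then
$j_*(\alpha u)=\varepsilon\alpha b\neq0$ by Lemma \ref{l:free}.
\end{proof}

\section{Holomorphic 2--forms on compact K\"ahler manifolds}

This section contains the proof of Theorem \ref{t:forms}. We begin with the
two structure theorems that it uses.

\begin{thm}[Good minimal models]\label{t:gmm}
A compact K\"ahler manifold that is not uniruled is bimeromorphic to a normal
compact K\"ahler space with log terminal singularities and semiample canonical
class.
\end{thm}

The canonical class of such a manifold is pseudoeffective by \cite{Ou}, and
the statement is then given by Hacon and Wang \cite[Corollary 1.2]{HW}; see
also \cite{HL}. It rests on the K\"ahler minimal model program of
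\cite{HX,HW}, on the abundance theorem of \cite{OAI}, and on the logarithmic
Iitaka subadditivity assumed there, which was announced by the same source.

A finite cover of normal spaces is {\em quasi--\'etale} if it is \'etale in
codimension one. It is then \'etale over the regular locus. By a holomorphic
form on a normal space we mean one on its regular locus.

\begin{thm}\label{t:bb}
Let $F$ be a compact K\"ahler space with log terminal singularities and torsion
canonical class.
\begin{enumerate}
\item {\rm \cite[Theorem A]{BGL}} There is a quasi--\'etale cover
$T\times\prod_iZ_i\to F$, where $T$ is a torus, no quasi--\'etale cover of
$Z_i$ has a nonzero holomorphic 1--form, and every holomorphic 2--form on
$Z_i$ is either zero or everywhere nondegenerate.
\item {\rm \cite{EGZ,Pa}} Every K\"ahler class on $F$ contains a unique
Ricci--flat closed positive current with bounded local potentials. This
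current is a smooth K\"ahler form on $F_\reg$.
\end{enumerate}
\end{thm}

We call a cover as in (1) a {\em product cover}. Its holomorphic 1--forms are
the constant forms on $T$. Every further quasi--\'etale cover is dominated by a
product of covers of the factors, so it has no new 1--forms.

For a holomorphic 2--form $\sigma\neq0$, we always let $\sigma^m$ be the last
nonzero power. Contracting the identity $\sigma^{m+1}=0$ gives
\begin{equation}\label{e:contract}
(\iota_v\sigma)\wedge\sigma^m=0\qquad\text{for every tangent vector $v$.}
\end{equation}

\begin{defn}
A {\em transverse form} for $\sigma$ is a smooth closed semipositive
$(1,1)$--form $\theta\not\equiv0$, defined on a dense Zariski open subset, such
that $\theta\wedge\sigma^m=0$.
\end{defn}

No growth condition is imposed on $\theta$. The next lemma shows that none is
needed.

\begin{lem}\label{l:extend}
If a holomorphic 2--form $\sigma$ on a compact K\"ahler manifold $M$ has a
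transverse form, then $\sigma^m$ annihilates a nonzero pseudoeffective class.
\end{lem}

\begin{proof}
If $\sigma^m$ restricts to zero on a prime divisor $D$, then
$\sigma^m\cup[D]=0$ by the projection formula on a resolution of $D$. Assume
that there is no such divisor, and let $\theta$ be a transverse form defined
on $U$.

Outside an analytic subset $\Sigma\subset M$ of codimension at least two,
$M\setminus U$ is a smooth divisor on which $\sigma^m$ restricts to a nowhere
vanishing form. Near a point of this divisor, $\ker\sigma$ is a regular
foliation transverse to it. Choose a coordinate polydisc in which the leaves
are the fibers of $(z_1,\ldots,z_{2m})$ and the divisor is $\{z_n=0\}$, with
$n>2m$. Since $\theta$ is real and $\theta\wedge\sigma^m=0$, we have
$$\theta=i\sum_{j,l\le 2m}\theta_{jl}\,dz_j\wedge d\bar z_l\,.$$
As $d\theta=0$, the coefficients are locally constant along the leaves. The
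leaves remain connected after removing $\{z_n=0\}$, so $\theta$ extends
smoothly to the polydisc.

Thus $\theta$ is defined on $M\setminus\Sigma$. By Harvey's theorem \cite{Ha},
its extension by zero across $\Sigma$ is a closed positive current on $M$.
This current is nonzero, so its class is nonzero, and its product with
$\sigma^m$ vanishes.
\end{proof}

\begin{lem}\label{l:descend}
Let $M$ be a compact K\"ahler manifold and $\varphi:M\dashrightarrow N$ a
dominant meromorphic map whose general fiber is connected and tangent to
$\ker\sigma$. Then $\sigma$ is the pullback of a holomorphic 2--form on a
compact K\"ahler manifold bimeromorphic to $N$.
\end{lem}

\begin{proof}
After modifications, $\varphi$ is a holomorphic map of compact K\"ahler
manifolds \cite{Fu,Va}. Let $e$ be its relative dimension, and let $\omega$ be
a K\"ahler form whose $e$--th power has integral one on the general fiber. As
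$\sigma$ is closed, over the regular values it is the pullback of a form, and
this form equals $\varphi_*(\sigma\wedge\omega^e)$. The latter is a closed
current of type $(2,0)$ on all of $N$, hence a holomorphic form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:forms}]
Assume that (1) fails. By Lemma \ref{l:extend}, $\sigma$ has no transverse
form. Among the compact K\"ahler manifolds from which $\sigma$ is pulled back
by a dominant meromorphic map, choose one of least dimension, and rename it
$M$. Transverse forms pull back, so $\sigma$ still has none. We show that $M$
is of general type; being Moishezon and K\"ahler, it is then projective.

The general fiber of the rational quotient of $M$ \cite{Ca1} has no nonzero
holomorphic 1--forms or 2--forms, and its normal bundle is trivial. It is
therefore tangent to $\ker\sigma$. By Lemma \ref{l:descend} and minimality,
$M$ is not uniruled.

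Let $M_0$ be a model given by Theorem \ref{t:gmm}, and let $f:M_0\to Y$ be the
fibration defined by its canonical class. Suppose, for a contradiction, that
the general fiber has dimension $d>0$. We may assume that $M\to M_0$ is a
resolution which is an isomorphism over the regular locus, and whose
exceptional set $D$ is a simple normal crossing divisor. Choose a smooth dense
Zariski open set $Y^\circ\subset Y$ over which
\begin{itemize}
\item $M$ and all the strata of $D$ are smooth over $Y$;
\item each fiber $F_y$ of $f$ is log terminal with torsion canonical class,
and $(F_y)_\reg=F_y\cap(M_0)_\reg$.
\end{itemize}
Put $U=f^{-1}(Y^\circ)\cap(M_0)_\reg$. Then $U\to Y^\circ$ is a differentiable
fiber bundle. Let $\cV\subset TU$ be its holomorphic vertical tangent bundle.

Write a product cover of $F_y$ as $T\times C\times Z$, where $Z$ collects the
factors $Z_i$ on which $\sigma$ is nonzero and $C$ the others. On this cover
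\begin{equation}\label{e:split}
\sigma|_{F_y}=\sigma_T+\sigma_Z\, ,
\end{equation}
with $\sigma_T$ constant and $\sigma_Z$ nondegenerate. So $\sigma|_{F_y}$ has
constant rank $2k$ on $(F_y)_\reg$. The integer $k$ does not depend on $y$,
since the vanishing of a power of $\sigma$ on a smooth fiber of $M\to Y$ is a
cohomological condition. Let $\cK\subset\cV$ be the kernel of
$\sigma|_{\cV}$. It is a subbundle of rank $d-2k$.

\medskip
\noindent{\em Step 1: $\cK\subset\ker\sigma$.}
We may assume $d>2k$. For $v\in\cK$, the covector $\iota_v\sigma$ vanishes on
$\cV$. Along $(F_y)_\reg$ we thus have a bundle map
$\cK\to T_y^*Y\otimes\cO$. On a product cover, $\cK=\ker\sigma_T\oplus TC$ is a
direct summand of the tangent bundle. The components of the map are therefore
holomorphic 1--forms, that is, constant forms on $T$. Consequently the image is
the same subspace $S_y\subset T_y^*Y$ at every point of $(F_y)_\reg$.

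For a K\"ahler form $\omega_M$ on $M$, consider the fiber integral
$$
\theta_Y=f_*\bigl(\sigma^{k+1}\wedge\bar\sigma^{k+1}\wedge
\omega_M^{d-2k-1}\bigr)\, ,
$$
computed on $M$. It is a smooth closed $(1,1)$--form on $Y^\circ$. Since
$\sigma^{k+1}$ vanishes on the fibers, for $t\in T_yY$ the form
$$
\psi(t)=(\iota_{\tilde t}\,\sigma^{k+1})|_{F_y}
=(k+1)\,(\iota_{\tilde t}\,\sigma\wedge\sigma^k)|_{F_y}
$$
does not depend on the local lift $\tilde t$. For the same reason, the
Hermitian form of $\theta_Y$ is a positive constant times
$\|\psi(t)\|^2_{L^2}$. Now $\psi(t)=0$ exactly when $\iota_{\tilde t}\,\sigma$
vanishes on $\cK$, that is, when $t$ annihilates $S_y$.

So $\theta_Y$ is semipositive, lies in $S_y\otimes\overline{S_y}$ at each $y$,
and is nonzero wherever $S_y\neq0$. By \eqref{e:contract},
$f^*\theta_Y\wedge\sigma^m=0$. As there is no transverse form, $S_y=0$ for all
$y$. This proves Step 1.

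\medskip
\noindent{\em Step 2: a foliation transverse to the fibers.}
Let $\cE=\{\iota_v\sigma: v\in\cV\}\subset T^*U$, and let $\cH\subset TU$ be
its annihilator. By Step 1, restriction to the fibers maps $\cE$
isomorphically onto the annihilator of $\cK$ in $\cV^*$. Hence
$$\cH\cap\cV=\cK\, ,\qquad \cH+\cV=TU\,.$$

We claim that $\cH$ is integrable. It is locally spanned by sections of $\cK$
and by lifts of coordinate vector fields on $Y^\circ$. Let $h,h'$ be two such
fields. If one of them lies in $\cK$, then $\sigma(h,h')=0$. Otherwise
$\sigma(h,h')$ is independent of the lifts, so it is a holomorphic function on
the whole of $(F_y)_\reg$. It is constant there, because $F_y$ is normal and
compact. If $v$ is vertical, so are $[h,v]$ and $[h',v]$. The identity
$d\sigma(h,h',v)=0$ thus reduces to $\sigma([h,h'],v)=0$, which proves the
claim.

By \eqref{e:contract}, a nonzero closed semipositive form with values in
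$\cE\otimes\overline{\cE}$ is a transverse form. The remaining two steps
construct one.

\medskip
\noindent{\em Step 3: $\sigma_T=0$ for every $y$.}
Let $\Delta\subset Y^\circ$ be a small ball. Take the Galois closure of a
product cover of the central fiber, and extend it to a finite \'etale Galois
cover $\widetilde U\to U|_\Delta$. As $D$ has relative normal crossings, the
normalization of $M|_\Delta$ in $\widetilde U$ is locally a product over
$\Delta$. Its functorial resolution is a smooth proper family
$\widetilde M\to\Delta$ containing $\widetilde U$, with K\"ahler fibers
$\widetilde F_y$.

The same construction applies to any finite cover of any $(F_y)_\reg$, and
$b_1$ is constant in each of the resulting families. Hence
$b_1(\widetilde F_y)$ is maximal among such covers for every $y\in\Delta$, as
it is at the center. It follows that $H^1(\widetilde F_y;\bC)=H^1(T;\bC)$ for
any product cover of $F_y$ dominating $\widetilde F_y$.

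Fix a K\"ahler class $\omega$ on $M_0$. On $H^1(\widetilde F_y;\bC)$ consider
the flat bilinear forms
$$
Q(u,u')=\frac{\int u\,u'\,\omega^{d-1}}{\int\omega^d}\, ,\qquad
R(u,u')=\int\sigma\,u\,u'\,\omega^{d-2}\, ,
$$
where $R=0$ if $d=1$. They can be computed on the product of $T$ with a
resolution of $C\times Z$. There $\omega$ is the sum of a constant K\"ahler
form on $T$ and a class on the other factor, and $\sigma_Z$ does not
contribute to $R$ for reasons of type. Choose unitary coordinates on $T$ in
which
$$\sigma_T=\sum_{j\le s}c_j\,dz_{2j-1}\wedge dz_{2j}\, ,\qquad c_j\neq0\,.$$
Then $Q$ is nondegenerate, and
$\ker R=H^{1,0}\oplus\langle d\bar z_j: j>2s\rangle$. The $Q$--orthogonal of
$\ker R$ is therefore
$$W_y=\langle dz_1,\ldots,dz_{2s}\rangle\subset H^{1,0}(\widetilde F_y)\,.$$
So the $W_y$ form a flat subbundle $W$, with the flat positive definite
Hermitian form $iQ(w,\bar w')$. In particular, $s$ is constant on $Y^\circ$.

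Let $w$ be a flat section of $W$. It is a holomorphic family of 1--forms on
the fibers, with constant periods. Integrating along the fibers from a local
section of $\widetilde M\to\Delta$ gives a multivalued holomorphic function.
Its differential is a closed holomorphic 1--form $w'$ restricting to $w$ on
each fiber.

On the other hand, $w$ vanishes on $\cK$, so it is the restriction of a unique
holomorphic section $\tilde w$ of $\cE$ over $\widetilde U$. The difference
$\tilde w-w'$ vanishes on $\cV$. Its coefficients are constant on the fibers,
since these are complements of subsets of codimension at least two in normal
compact spaces. Thus $\tilde w=w'+f^*\beta$ for a 1--form $\beta$ on $\Delta$,
and $d\tilde w=f^*d\beta$. By Step 2, $d\tilde w$ vanishes on $\cH$, which
surjects onto $T\Delta$. Hence $d\beta=0$, and $\tilde w$ is closed.

For a flat orthonormal frame $w_1,\ldots,w_{2s}$ of $W$, the form
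$$\theta=i\sum_j\tilde w_j\wedge\overline{\tilde w_j}$$
is closed and semipositive, with values in $\cE\otimes\overline\cE$. It is
independent of the frame, invariant under deck transformations, and compatible
with passing to a further cover. These local forms therefore descend and glue
to a form on $U$. If $s>0$, it is a transverse form. Hence $s=0$.

\medskip
\noindent{\em Step 4: conclusion.}
By Step 3 and \eqref{e:split}, the leaves of $\cK$ are Zariski open in the
images of the compact varieties $T\times C\times\{z\}$. By Step 1, $\cK$
extends to the coherent subsheaf $\ker\sigma\cap\ker df$ of $TM$. The cycle
space of $M$ has countably many irreducible components, all compact \cite{Fu}.
So some compact irreducible family of cycles, whose general member is the
closure of a leaf, covers $M$. Only one member passes through a general point.
The general members are thus the fibers of a meromorphic map to which Lemma
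\ref{l:descend} applies. By minimality of $\dim M$, we get $\cK=0$.

Now $TU=\cV\oplus\cH$. Coordinate vector fields on a small ball
$\Delta\subset Y^\circ$ lift to commuting sections of $\cH$. By normality they
extend to vector fields on $f^{-1}(\Delta)$, and these have local flows
\cite{Ka}. As $f$ is proper, after shrinking $\Delta$ we obtain an isomorphism
$f^{-1}(\Delta)\cong F\times\Delta$ over $\Delta$, under which $\cH$ is tangent
to the second factor.

Let $\theta_y$ be the Ricci--flat metric in the class $\omega|_{F_y}$, given by
Theorem \ref{t:bb}(2). In the above trivialization the classes
$\omega|_{F_y}$ coincide in $H^2(F;\bR)$. By the
$\partial\bar\partial$--lemma on a resolution of $F$ and by uniqueness, the
metrics $\theta_y$ coincide as well. Let $\theta$ be the $(1,1)$--form on $U$
with kernel $\cH$ that restricts to $\theta_y$ on each fiber. Over $\Delta$ it
is the pullback of a K\"ahler form on $F_\reg$. So it is closed and
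semipositive, with values in $\cE\otimes\overline\cE$, and it is nonzero
because $d>0$.

This is a transverse form, a contradiction. Hence $d=0$, and $M$ is of general
type.
\end{proof}

\begin{rem}
The use of a fiberwise symplectic form to trivialize a family, as in Step 4,
is in the spirit of Campana's isotriviality theorem for non--projective
hyperk\"ahler manifolds and tori \cite{Ca2}.
\end{rem}

\section{Projectivity of K\"ahler manifolds with elliptic homotopy type}

We need a relative form of Kodaira's criterion. Statements of this kind are
known (see \cite{CH}), and we include the short proof.

\begin{lem}\label{l:kodaira}
Let $g:M\to N$ be a surjective holomorphic map of compact K\"ahler manifolds.
Suppose that a K\"ahler class $\omega$ on $M$ has rational image in
$H^2(M;\bR)/g^*H^2(N;\bR)$. Then $g$ is projective. If $N$ is projective, so
is $M$.
\end{lem}

\begin{proof}
Let $e=\dim M-\dim N$. For $u\in\omega+g^*H^2(N;\bR)$, the number
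$v=g_*(u^e)>0$ does not depend on $u$. By the projection formula, neither does
$$\lambda=u-\frac{1}{(e+1)v}\,g^*g_*(u^{e+1})\,.$$
Taking $u$ rational shows that $\lambda$ is rational. Taking $u=\omega$ shows
that $\omega=\lambda+g^*\beta$, with $\lambda$ and $\beta$ of type $(1,1)$.
Hence a positive multiple of $\lambda$ is the class of a $g$--ample line
bundle.

If $N$ is projective, choose a rational class $\eta$ with $\eta-\beta$
K\"ahler. Then $\lambda+g^*\eta$ is a rational K\"ahler class on $M$.
\end{proof}

Combined with Theorem \ref{t:forms}, this gives a projectivity criterion which
allows nonzero holomorphic 2--forms.

\begin{prop}\label{p:criterion}
Let $M$ be a compact K\"ahler manifold, and let $V\subset H^2(M;\bQ)$ be a
Hodge substructure such that $V_\bR$ contains a K\"ahler class. Suppose that,
for every nonzero $\sigma\in V^{2,0}$, the last nonzero power of $\sigma$
annihilates no nonzero pseudoeffective class. Then $M$ is projective.
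\end{prop}

\begin{proof}
By Theorem \ref{t:forms}, the members of a basis of $V^{2,0}$ are pulled back
by meromorphic maps to projective manifolds $Y_i$. Let $N$ be a projective
resolution of the image of $M\dashrightarrow\prod Y_i$; it is a point if
$V^{2,0}=0$. Choose a sequence of blow--ups $\pi:M'\to M$ with smooth centers
such that the induced map $g:M'\to N$ is holomorphic.

Let $P\subset H^2(M';\bQ)$ be spanned by $\pi^*V$, by $g^*H^2(N;\bQ)$ and by
the exceptional divisors. Then $P_\bR$ contains K\"ahler classes, and the Hodge
structure $P/g^*H^2(N;\bQ)$ is purely of type $(1,1)$. The K\"ahler classes in
$P_\bR$ therefore have open image in the real quotient, and one of them has
rational image. By Lemma \ref{l:kodaira}, $M'$ is projective. So $M$ is
Moishezon and K\"ahler, hence projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Corollary \ref{c:ci}, Proposition \ref{p:fiber} applies, with $F=X$ and
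$B=H^*(X;\bQ)$. No nonzero holomorphic form on $X$ annihilates a nonzero
pseudoeffective class. The two assertions now follow from Proposition
\ref{p:criterion} and Theorem \ref{t:forms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nilp}]
By Corollary \ref{c:ci}, the algebra $H=H^*(X;\bQ)$ is a complete intersection
in both cases. We use the notation of Proposition \ref{p:fiber}, which shows
that $a$ is surjective, and put $d=\dim F$. Proposition \ref{p:criterion},
applied to $V=B^2\subset H^2(F;\bQ)$, shows that $F$ is projective. Thus the
Hodge structure
$$B^2=H^2(X;\bQ)/a^*H^2(\Alb(X);\bQ)$$
is polarizable. Let $\mathcal C\subset B^{1,1}_\bR$ be the image of the
K\"ahler cone of $X$, an open convex cone. By Lemma \ref{l:kodaira}, it
suffices to find a rational point in $\mathcal C$. This is clear if
$B^{2,0}=0$, so we assume $d\ge2$.

Let the circle act on $H^{p,q}$ by $z^{p-q}$. Let $G$ be the smallest
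$\bQ$--algebraic subgroup of ${\rm GL}(H)$ whose real points contain its
image. The group $G$ is connected, acts by automorphisms of the graded algebra
$H$, and fixes all rational classes of types $(p,p)$. Let $\overline G$ be its
image in ${\rm GL}(B^2)$. The complexified Lie algebra of $G$ is a sum of
subspaces $\mathfrak g^l$ consisting of derivations of bidegree $(-l,l)$.

We claim that $\mathfrak g^l$ acts trivially on $B^2_\bC$ for $l\neq0$. By
conjugation we may take $\delta\in\mathfrak g^l$ with $l>0$. Then $\delta$
kills $B^{0,2}$ for reasons of type. For nonzero $\sigma\in B^{2,0}$ we have
$$(m+1)\,\sigma^m\,\delta\sigma=\delta(\sigma^{m+1})=0\, ,$$
so $\delta\sigma=0$ by Lemma \ref{l:free}. For $\omega\in\mathcal C$, write
$\delta\omega=\bar\sigma$ with $\sigma\in B^{2,0}$. On $F$ the class
$\sigma\omega^{d-1}$ vanishes by type. Applying $\delta$ gives
$\sigma\bar\sigma\omega^{d-2}=0$, and hence $\sigma=0$. As $\mathcal C$ spans
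$B^{1,1}$, the claim is proved.

It follows that $\overline G$ commutes with the circle. It also preserves a
polarization of $B^2$, so $\overline G(\bR)$ is compact. Let $G_0$ be the
identity component of the centralizer of the circle in $G(\bR)$. By the claim,
$G_0$ maps onto the identity component $\overline G(\bR)^0$.

By Demailly and P\u aun \cite{DP}, the K\"ahler cone of $X$ is a connected
component of the set of real $(1,1)$--classes $u$ with $\int_Su^{\dim S}>0$ for
every irreducible analytic subset $S\subset X$. The connected group $G_0$
preserves $H^{1,1}$ and the cup product, and fixes every class $[S]$. So it
preserves the K\"ahler cone, and $\overline G(\bR)^0$ preserves $\mathcal C$.

Averaging over this compact group gives an invariant point of $\mathcal C$.
Since $\overline G(\bR)^0$ is Zariski dense in $\overline G$, its invariants
form a subspace of $B^{1,1}_\bR$ defined over $\bQ$. As $\mathcal C$ is open, it
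contains a rational point. Lemma \ref{l:kodaira} shows that $a$ is projective,
and that $X$ is projective if $\Alb(X)$ is. Conversely, the Albanese torus of a
projective manifold is projective.
\end{proof}

\begin{rem}
Unlike in the homogeneous case, the torus in Theorem \ref{t:nilp} need not
split off. If $L$ is a line bundle of nonzero degree on an elliptic curve,
then $\bP(\cO\oplus L)$ is nilpotent and has elliptic homotopy type. Each of
its finite \'etale covers contains a curve of negative self--intersection, so
none is a product of curves.
\end{rem}

\begin{thebibliography}{DGMS}

\bibitem[AB]{AB} J. Amor\'os and I. Biswas, Compact K\"ahler manifolds with
elliptic homotopy type, Adv. Math. 224 (2010); arXiv:0901.3211.

\bibitem[BGL]{BGL} B. Bakker, H. Guenancia and C. Lehn, Algebraic
approximation and the decomposition theorem for K\"ahler Calabi--Yau
varieties, Invent. Math. 228 (2022).

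\bibitem[BR]{BR} A. Borel and R. Remmert, \"Uber kompakte homogene K\"ahlersche
Mannigfaltigkeiten, Math. Ann. 145 (1962).

\bibitem[Ca1]{Ca1} F. Campana, Orbifolds, special varieties and classification
theory, and its appendix, Ann. Inst. Fourier 54 (2004).

\bibitem[Ca2]{Ca2} F. Campana, Isotrivialit\'e de certaines familles
k\"ahl\'eriennes de vari\'et\'es non projectives, Math. Z. 252 (2006).

\bibitem[CH]{CH} B. Claudon and A. H\"oring, Projectivity criteria for
K\"ahler morphisms, arXiv:2404.13927.

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Real
homotopy theory of K\"ahler manifolds, Invent. Math. 29 (1975).

\bibitem[DP]{DP} J.-P. Demailly and M. P\u aun, Numerical characterization of
the K\"ahler cone of a compact K\"ahler manifold, Ann. of Math. 159 (2004).

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, Singular
K\"ahler--Einstein metrics, J. Amer. Math. Soc. 22 (2009).

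\bibitem[FH]{FH} Y. F\'elix and S. Halperin, Formal spaces with
finite--dimensional rational homotopy, Trans. Amer. Math. Soc. 270 (1982).

\bibitem[FQ]{FQ} A fake quadric with finite fundamental group, preprint,
arXiv:2612.40986.

\bibitem[Fu]{Fu} A. Fujiki, Closedness of the Douady spaces of compact
K\"ahler spaces, Publ. Res. Inst. Math. Sci. 14 (1978).

\bibitem[Ha]{Ha} R. Harvey, Removable singularities for positive currents,
Amer. J. Math. 96 (1974).

\bibitem[HL]{HL} Z. Hu and K. Liu, Good minimal models and termination with
scaling for compact K\"ahler pairs, arXiv:2611.41013.

\bibitem[HS]{HS} S. Halperin and J. Stasheff, Obstructions to homotopy
equivalences, Adv. Math. 32 (1979).

\bibitem[HW]{HW} C. Hacon and P. Wang, Termination of the K\"ahler MMP with
scaling, arXiv:2611.29683.

\bibitem[HX]{HX} C. Hacon and L. Xie, On the K\"ahler MMP and the
transcendental base-point-free theorem, arXiv:2607.24986.

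\bibitem[Ka]{Ka} W. Kaup, Infinitesimale Transformationsgruppen komplexer
R\"aume, Math. Ann. 160 (1965).

\bibitem[OAI]{OAI} OpenAI, Log abundance for compact K\"ahler spaces under
logarithmic Iitaka subadditivity, preprint, October 2026.

\bibitem[Ou]{Ou} W. Ou, A characterization of uniruled compact K\"ahler
manifolds, arXiv:2501.18088.

\bibitem[Pa]{Pa} M. P\u aun, Regularity properties of the degenerate
Monge--Amp\`ere equations on compact K\"ahler manifolds, Chin. Ann. Math.
Ser. B 29 (2008).

\bibitem[SY]{SY} Y. Su and J. Yang, Some results on compact K\"ahler manifolds
with elliptic homotopy type, arXiv:2208.06998.

\bibitem[Va]{Va} J. Varouchas, K\"ahler spaces and proper open morphisms,
Math. Ann. 283 (1989).

\bibitem[Vo]{Vo} C. Voisin, On the homotopy types of compact K\"ahler and
complex projective manifolds, Invent. Math. 157 (2004).

\end{thebibliography}

\end{document}
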